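# Sharp Well-Posedness and Small Data Blow-up for the Non-Elliptic Benney–Roskes System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem on $\mathbb R^2$ for the Benney–Roskes (Zakharov–Rubenchik) system in the *non-elliptic* case, which is the case of gravity water waves. With the short wave in $H^s$ and the long wave in $H^l$, the problem is locally well-posed if and only if $l=s-\frac12>0$. This improves the range $s>1$ of Ponce and Saut (2005) and shows that the system is ill-posed in the energy space. Moreover, for $s>\frac12$ close to $\frac12$, there are arbitrarily small data in the well-posedness class whose solutions blow up in finite time.

## 1. Introduction

Benney and Roskes [4] and Zakharov and Rubenchik [22] derived the system

$$
\begin{cases}
i\partial_t\psi+i\beta\partial_1\psi+\delta_1\partial_1^2\psi+\delta_2\partial_2^2\psi=\big(\kappa|\psi|^2+q(\varrho+d\,\partial_1\Theta)\big)\psi,\\
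\partial_t\varrho+\Delta\Theta+d\,\partial_1|\psi|^2=0,\\
\partial_t\Theta+c^2\varrho+|\psi|^2=0,
\end{cases}\tag{1.1}
$$

where $\psi$ is complex-valued, $\varrho,\Theta$ are real-valued, and the coefficients are real with $q,c>0$. It describes the envelope $\psi$ of a short wave train coupled to long waves of acoustic type. For gravity water waves $\delta_1\delta_2<0$ (see [16]). **We assume this throughout**, and we work on $\mathbb R^2$.

Smooth solutions conserve $\|\psi\|_2$ and a Hamiltonian, which for $\beta=0$ is

$$\int \delta_1|\partial_1\psi|^2+\delta_2|\partial_2\psi|^2+\tfrac\kappa2|\psi|^4+\tfrac q2\big(c^2\varrho^2+|\nabla\Theta|^2\big)+q(\varrho+d\,\partial_1\Theta)|\psi|^2 .$$

We therefore take $(\psi,\varrho,\nabla\Theta)\in H^s\times H^l\times H^l$. The energy space is $(s,l)=(1,0)$.

Ponce and Saut [19] proved local well-posedness (L.W.P.) for $l=s-\frac12$, $s>1$, for both signs of $\delta_1\delta_2$. Luong, Mauser and Saut [16] treated $l=s-1>2$ for prepared data in the elliptic case. In one dimension, Linares and Matheus [14] obtained global well-posedness in the energy space. In two dimensions the energy space is left open by Luong [15], who states L.W.P. for $s=1$, $\frac23<l\le1$. His estimates are written for the Laplacian, with a remark that the signature does not matter. Theorem 1.2 below shows that the statement does not extend to $\delta_1\delta_2<0$.

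For $d=\kappa=0$ and $\delta_1\delta_2>0$, (1.1) is a Zakharov system. For the classical Zakharov system we refer to [2] for L.W.P., [5] for global solutions with small data in the energy space, [13] for norm inflation and [12] for blow-up. Low-regularity blow-up on $\mathbb T^2$ is the subject of [21]. We know of no earlier Sobolev ill-posedness or blow-up result for the non-elliptic system on $\mathbb R^2$.

To state our results, we first normalize (1.1). Put $D=-i\nabla$, $w=c\varrho+i|D|\Theta$ and $m_0=1+cd\,D_1/|D|$. Then
$$i\partial_tw=c|D|w+|D|m_0|\psi|^2,\qquad \varrho+d\,\partial_1\Theta=c^{-1}\operatorname{Re}(m_0w).$$
The symbol $m_0$ is positive on at least one of two opposite null directions of $\delta_1\zeta_1^2+\delta_2\zeta_2^2$. Choose linear coordinates $(x,y)$, with dual variable $\zeta=(\xi,\eta)$, in which this form is $\xi\eta$ and this direction is $e_1=(1,0)$. A moving frame removes $\beta$, and a Galilean transformation adds any linear function to the symbol of the wave equation. After multiplying the unknowns by constants, we obtain

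$$
\begin{cases}
i\partial_tu+\partial_x\partial_yu=nu,\qquad n=\operatorname{Re}(m(D)w)+\kappa|u|^2,\\
i\partial_tw=h(D)w+p(D)|u|^2,
\end{cases}\tag{1.2}
$$

with a new constant $\kappa$. The symbols $m,p,h$ are real, smooth off the origin and homogeneous of degrees $0,1,1$. We have $m(e_1)=2$ and $p(e_1)=1$, and $h$ is a Euclidean norm minus its linearization at $e_1$. Hence

$$
|h|\lesssim\frac{\eta^2}{|\zeta|},\quad |p-\xi|\lesssim|\eta|,\quad |m-2|\lesssim\frac{|\eta|}{|\zeta|}\quad(\xi>0);\qquad h\gtrsim|\zeta|\quad(\xi\le0).\tag{1.3}
$$

These changes replace the Sobolev norms by equivalent ones. We write $U=(u,w)$ and $\mathcal H^{s,l}=H^s\times H^l$, and consider the half-line
$$\mathcal W:=\{(s,l):\ l=s-\tfrac12,\ s>\tfrac12\}.$$

**Theorem 1.1.** *Let $(s,l)\in\mathcal W$ and $R>0$. There is $T>0$ such that every datum in the ball of radius $R$ of $\mathcal H^{s,l}$ gives a solution of (1.2) in $C([-T,T];\mathcal H^{s,l})$. The solution is unique in this class, and the flow map is Lipschitz on the ball.*

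In particular, the norm of a solution with finite lifespan tends to infinity. The proof uses the fact that a Fourier transform in one variable turns $i\partial_t+\partial_x\partial_y$ into a family of transport operators. We estimate these in null-coordinate norms of the kind used for one-dimensional Dirac equations in [17, 6].

The next theorem shows that $\mathcal W$ is optimal, end-point included.

**Theorem 1.2.** *Let $(s,l)\notin\mathcal W$ and $\epsilon>0$.*

(i) *Unless $s=0$ and $l<-\frac12$, there are $t\in(0,\epsilon)$ and an $H^\infty$ solution on $[0,t]$ with $\|U(0)\|_{\mathcal H^{s,l}}<\epsilon$ and $\|U(t)\|_{\mathcal H^{s,l}}>1/\epsilon$.*

(ii) *If $s=0$ and $l<-\frac12$, there are $t\in(0,\epsilon)$ and two sequences of $H^\infty$ solutions on $[0,t]$ whose data converge in $\mathcal H^{s,l}$ to one limit of norm less than $\epsilon$, while their distance at time $t$ stays bounded below.*

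For most $(s,l)$ we bound the second Picard iterate from below, using frequency boxes on which the resonance function is at most $1/t$. This is the method of Tzvetkov [20], in the form used for coupled systems by Domingues [10]. We pass from the iterate to the solution in the manner of Bejenaru and Tao [3]. The remaining cases use a small dispersion limit, as in [7].

Finally, the local solutions need not be global, even for small data.

**Theorem 1.3.** *There is $s_0>\frac12$ with the following property. For every $\epsilon>0$ there is a datum of norm less than $\epsilon$ in $\mathcal H^{s_0,s_0-1/2}$ whose solution has finite lifespan in $\mathcal H^{s,s-1/2}$, for each $s\in(\frac12,s_0]$.*

The mechanism is a parametric instability. A suitable solution amplifies waves of very high frequency $(N,0)$ near the line $x=0$, at a rate comparable to $\int|u(t,0,y)|^2dy$. The amplified wave carries little mass, but it has a much larger trace on that line, so it amplifies the next wave faster. Building a singularity from layers, each amplifying the next, is the strategy of Córdoba and Martínez-Zoroa [9] for fluid equations; see also [1].

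**Remark.** Our $s_0$ is close to $\frac12$, and the data of Theorem 1.3 are not in $H^\infty$. We do not decide whether $H^\infty$ solutions can blow up.

We use the following notation.

- $\mathcal Ff$ is the Fourier transform in $(x,y)$, and $\hat f(\xi,y)$ is the transform in $x$ only. Both are normalized so that products become convolutions.
- $P_+$ is the projection onto $\xi>0$, and $P_{\ge\mu}$ is the projection onto $|\xi|\ge\mu$.
- $\mathcal DF=-i\int_0^te^{i(t-t')\partial_x\partial_y}F(t')\,dt'$.

Section 2 contains the bilinear estimates. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5.

## 2. Bilinear Estimates

The equation $(i\partial_t+\partial_x\partial_y)u=F$ is equivalent to $(\partial_t+\xi\partial_y)\hat u=-i\hat F$. For functions of $(t,y)\in I\times\mathbb R$, where $I$ is an interval with left end-point $t_0$, set
$$\|f\|_{S_\xi}=\Big\|\sup_{t\in I}|f(t,y+\xi t)|\Big\|_{L^2_y},\qquad \|F\|_{S'_\xi}=\Big\|\int_I|F(t,y+\xi t)|\,dt\Big\|_{L^2_y}.$$

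**Lemma 2.1.** *Let $2\le r\le\infty$ and $C_r=|I|^{1/2-1/r}|\xi-\xi'|^{-1/r}$. Then*

(i) $\|f\|_{L^\infty_tL^2_y}\le\|f\|_{S_\xi}\le\|f(t_0)\|_2+\|(\partial_t+\xi\partial_y)f\|_{S'_\xi}$;

(ii) $\|F\|_{S'_\xi}\le\min\{\|F\|_{L^1_tL^2_y},\ |\xi|^{-1/2}\|F\|_{L^1_yL^2_t}\}$;

(iii) $\|fg\|_{L^2_tL^{r'}_y}\le C_r\|f\|_{S_\xi}\|g\|_{S_{\xi'}}$ *and* $\|ng\|_{S'_\xi}\le C_r\|n\|_{L^2_tL^r_y}\|g\|_{S_{\xi'}}$.

**Proof.** For (i), integrate along characteristics. The $S'_\xi$ norm is the supremum of $\iint|F|\,G(y-\xi t)\,dy\,dt$ over $\|G\|_2=1$, and this gives (ii). Next, $|f|\le f^*(y-\xi t)$ with $\|f^*\|_2=\|f\|_{S_\xi}$, and likewise for $g$. The change of variables $(t,y)\mapsto(y-\xi t,y-\xi't)$ gives the first estimate of (iii) for $r=2$. The case $r=\infty$ is Cauchy–Schwarz, and Hölder's inequality gives the other cases. The second estimate is dual to the first. $\square$

Let $\|u\|_{X_1^s}=\big\|\langle\xi\rangle^s\|\hat u(\xi)\|_{S_\xi}\big\|_{L^2_\xi}$, and define $X^s_2$ by exchanging $x$ and $y$. Put $X^s=C(I;H^s)\cap X_1^s\cap X_2^s$.

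**Theorem 2.2.** *Let $s>\frac12$ and $I=[0,T]$ with $T\le1$. Then*
$$\|u\bar v\|_{L^2_tH^{s+1/2}}\lesssim\|u\|_{X^s}\|v\|_{X^s},\qquad \|\mathcal D(nu)\|_{X^s}\lesssim\|n\|_{L^2_tH^{s-1/2}}\|u\|_{X^s}.\tag{2.1}$$

**Proof.** By Lemma 2.1(iii),
$$|k|^{1/2}\|\widehat{u\bar v}(k)\|_{L^2_{t,y}}\le\int\|\hat u(\xi)\|_{S_\xi}\|\hat v(\xi-k)\|_{S_{\xi-k}}\,d\xi .$$
The space $\langle\xi\rangle^{-s}L^2(\mathbb R)$ is a convolution algebra. This proves the first estimate at frequencies $|\xi|\ge\max(1,|\eta|)$. The region $|\eta|\ge\max(1,|\xi|)$ is symmetric, and bounded frequencies are controlled by $\|u\bar v\|_{L^1}$.

For the second estimate, fix $r>2$ with $H^{s-1/2}(\mathbb R)\subset L^r$ and put
$$\nu_1(k)=\mathbf 1_{|k|\ge1}|k|^{-1/2}\|\hat n(k)\|_{L^2_{t,y}},\qquad \nu_0(k)=\mathbf 1_{|k|<1}|k|^{-1/r}\|\hat n(k)\|_{L^2_tL^r_y}.$$
Then $\|\langle k\rangle^s\nu_1\|_2+\|\nu_0\|_1\lesssim\|n\|_{L^2_tH^{s-1/2}}$. By Lemma 2.1(iii), $\|\widehat{nu}(\xi)\|_{S'_\xi}$ is at most the convolution of $\nu_0+\nu_1$ with $\|\hat u(\xi)\|_{S_\xi}$. This gives the $X_1^s$ bound, and the $X_2^s$ bound is symmetric. Continuity in time follows by dominated convergence. $\square$

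Sections 4 and 5 need a second family of spaces, of Wiener type in $x$ and analytic in $y$. For $\sigma\ge1$ let
$$\|f\|_\sigma=\|\langle D_y\rangle e^{\sigma|D_y|}f\|_{L^2(\mathbb R)},\qquad |f|_\sigma(y)=\sup_{|\tau|<\sigma}\big(|f(y+i\tau)|+|f'(y+i\tau)|\big).$$
We have $|fg|_\sigma\le|f|_\sigma|g|_\sigma$ and $\|fg\|_\sigma\lesssim\|f\|_\sigma\|g\|_\sigma$. The Poisson maximal theorem, applied to the positive and negative frequencies of $f$, gives $\||f|_\sigma\|_2\sim\|f\|_\sigma$. The constants do not depend on $\sigma$.

Let $\mathfrak L$ be the convolution algebra $L^1_\xi\cap L^2_\xi$. Given a *radius* $\sigma(t)=\sigma_0-t\ge1$ on $I$, define
$$\|f\|_{E_\sigma}=\big\|\|\hat f(\xi)\|_\sigma\big\|_{\mathfrak L},\qquad \|f\|_{\mathcal L^q}=\Big\|\big\|\|\hat f(t,\xi)\|_{\sigma(t)}\big\|_{L^q_t}\Big\|_{\mathfrak L},\qquad \|u\|_S=\Big\|\big\||\hat u(t,\xi)|_{\sigma(t)}\big\|_{S_\xi}\Big\|_{\mathfrak L},$$
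and define $S'$ in the same way from $S'_\xi$. With $\Pi$ the projection onto $|\xi|\le|\eta|$, put
$$\|w\|_Y=\||D|^{-1/2}w\|_{\mathcal L^\infty}+\|\Pi w\|_{\mathcal L^2},\qquad Z=S\times Y,$$
$$\|U\|_{(t)}=\|u\|_{E_{\sigma(t)}}+\||D|^{-1/2}w\|_{E_{\sigma(t)}}.$$

**Theorem 2.3.** *The following estimates hold uniformly in $I$ and $\sigma_0$:*
$$\|u\|_{\mathcal L^\infty}\lesssim\|u\|_S\lesssim\|u(t_0)\|_{E_{\sigma(t_0)}}+\|(i\partial_t+\partial_x\partial_y)u\|_{S'},\tag{2.2}$$
$$\|F\|_{S'}\lesssim|I|^{1/2}\|F\|_{\mathcal L^2},\qquad \|P_{\ge\mu}F\|_{S'}\lesssim\mu^{-1/2}\big(\|F\|_{\mathcal L^2}+\|yF\|_{\mathcal L^2}\big),\tag{2.3}$$
$$\||D_x|^{1/2}(u\bar v)\|_{\mathcal L^2}\lesssim\|u\|_S\|v\|_S,\qquad \|nu\|_{S'}\lesssim\||D_x|^{-1/2}n\|_{\mathcal L^2}\|u\|_S,\tag{2.4}$$
$$\|\operatorname{Re}(m(D)w)\,u\|_{S'}\lesssim|I|^{1/2}\|w\|_Y\|u\|_S.\tag{2.5}$$
*If $i\partial_tw=h(D)w+p(D)(u\bar v)$, then*
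$$\|w\|_Y\lesssim\||D|^{-1/2}w(t_0)\|_{E_{\sigma(t_0)}}+|I|^{1/2}\|u\|_S\|v\|_S.\tag{2.6}$$

**Proof.** Since $\sigma(t)$ decreases, (2.2)–(2.4) follow by applying Lemma 2.1 to the majorants $|\cdot|_{\sigma(t)}$. For (2.5), use (2.4) on $(1-\Pi)w$, and use (2.3) and the algebra property on $\Pi w$.

For $(1-\Pi)w$, estimate (2.6) follows from $|p|\lesssim|\xi|$ and (2.4). On $|\xi|\le|\eta|$, the functions $W=e^{\sigma(t)|\eta|}|\mathcal Fw|$ and $G=e^{\sigma(t)|\eta|}|\mathcal F(u\bar v)|$ satisfy $\partial_tW+|\eta|W\lesssim|\eta|G$. Hence
$$|\eta|^{-1/2}\|W\|_{L^\infty_t}+\|W\|_{L^2_t}\lesssim|\eta|^{-1/2}W(t_0)+\|G\|_{L^2_t}.$$
We conclude with $\|u\bar v\|_{\mathcal L^2}\lesssim|I|^{1/2}\|u\|_S\|v\|_S$. $\square$

## 3. Local Well-Posedness

**Proof of Theorem 1.1.** We treat positive times, since the argument for negative times is the same. Let $l=s-\frac12$. As $s>\frac12$, we have $H^s\cdot H^s\subset H^l$ on $\mathbb R^2$. Therefore
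$$\|n\|_{L^2_tH^l}\lesssim T^{1/2}\big(\|w\|_{L^\infty_tH^l}+\|u\|^2_{X^s}\big),\qquad \|p(D)(u\bar v)\|_{L^1_tH^l}\lesssim T^{1/2}\|u\|_{X^s}\|v\|_{X^s}.$$
By (2.1), the Duhamel map is a contraction on a ball of $X^s\times C(I;H^l)$ if $T\ll(1+R)^{-4}$. This gives existence and Lipschitz dependence.

Now let $U\in C(I;\mathcal H^{s,l})$ be any solution, so that $n\in L^\infty_tH^l$. On a short interval, (2.1) gives a solution $\tilde u\in X^s$ of the linear equation with potential $n$ and datum $u(0)$. Both $u$ and $\tilde u$ lie in $L^4_{t,x,y}$. The Strichartz estimate $\|\mathcal DF\|_{L^4}\lesssim\|F\|_{L^{4/3}}$ (see [11]) yields $\|u-\tilde u\|_{L^4}\lesssim\|n\|_{L^2}\|u-\tilde u\|_{L^4}$. Thus $u=\tilde u\in X^s$ on short intervals, and uniqueness follows. $\square$

By Theorem 2.3, the system (1.2) also has the form
$$U=U_{\rm lin}+\mathcal B_2(U,U)+\mathcal B_3(U,U,U)\quad\text{in }Z,\qquad \|\mathcal B_k\|\lesssim|I|^{(k-1)/2}.\tag{3.1}$$
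It is solvable by contraction if $|I|^{1/2}\|U(t_0)\|_{(t_0)}\ll1$. Solutions in $Z$ are unique, as one sees by subdividing $I$. If all $x$-derivatives of the datum have finite norm, then differentiating (3.1) shows that $U\in C(I;H^\infty)$. All data to which we apply (3.1) are of this kind.

For $I=[0,T]$ set
$$\mathbf B(U)=\sum_{i\le6}\|\partial_x^iU\|_Z+\sum_{i+j\le6}\|y^j\partial_x^iu\|_S,$$
and let $\mathbf B_0$ be the corresponding sum of norms of the datum.

**Proposition 3.1.** *Let $T\ge1$, and let $V\in Z$ solve (1.2) on $[0,T]$ with an extra term $F$ in the first equation. Suppose that $\|V(t)\|_{(t)}\le A(t)$ with $A$ nondecreasing, and put $G_A=1+\int_0^TA^2$. There is a constant $C$, depending only on the system, such that the following holds. If $T^{1/2}e^{CG_A}\|F\|_{S'}\le1$, the solution $U$ with $U(0)=V(0)$ exists on $[0,T]$, and*
$$\|U(t)-V(t)\|_{(t)}\le e^{CG_A}\|F\|_{S'},\qquad \mathbf B(U)\le\big(Te^{G_A}(1+\mathbf B_0)\big)^C.$$

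**Proof.** Split $[0,T]$ into $O(G_A)$ intervals $I_k=[t_k,t_{k+1}]$ on which $\int A^2$ is small. Then $|I_k|A(t_k)^2$ is small, and the contraction argument gives $\|V\|_{Z(I_k)}\lesssim A(t_k)+\|F\|_{S'}$. Let $d_k=\|U(t_k)-V(t_k)\|_{(t_k)}$. As long as $T^{1/2}d_k$ is small, $U$ extends to $I_k$ and $d_{k+1}\lesssim d_k+\|F\|_{S'}$. This proves the first claim.

The function $\partial_x^iU$ solves the linearization of (3.1), with sources that are multilinear in lower derivatives. The function $y^j\partial_x^iu$ solves the Schrödinger equation with potential $n$. Its sources are multiples of $y^{j-1}\partial_x^{i+1}u$ and of $(\partial_x^{i'}n)y^j\partial_x^{i-i'}u$ with $i'\ge1$. These linear equations are contractions on each $I_k$. Induction on $j$ and $i$ gives the second claim. $\square$

## 4. Ill-Posedness Results

We begin with the small dispersion limit. For $0<\theta,\varepsilon\le1$ and $N\ge1/\theta$, put $\ell=\theta N/\varepsilon$ and
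$$u=\theta^{-1}N^{-1/2}\,\tilde u(t/\theta,Nx,y/\ell),\qquad w=\theta^{-1}\,\tilde w(t/\theta,Nx,y/\ell).$$
With $\zeta_N=(N\xi,\eta/\ell)$ we have
$$\|u\|_{H^s}\sim(\theta\varepsilon N)^{-1/2}\|\langle\zeta_N\rangle^s\mathcal F\tilde u\|_2,\qquad \|w\|_{H^l}\sim(\theta\varepsilon)^{-1/2}\|\langle\zeta_N\rangle^l\mathcal F\tilde w\|_2.\tag{4.1}$$

**Lemma 4.1.** *For every $R\ge1$ there is $C_R$ with the following property. Let $\mathcal F\tilde u_0\in L^2$ be supported in $|\zeta|\le3$, with $\|\mathcal F\tilde u_0\|_1\le2$. If $\varepsilon':=\varepsilon+(\theta N)^{-1}\le1/C_R$, the rescaled solution with datum $(\tilde u_0,0)$ exists in $H^\infty$ on $[0,R]$, and*
$$\big\|\tilde w(R)+iR\,D_xP_+|\tilde u_0|^2\big\|_\infty\le C_R\,\varepsilon'.$$

**Proof.** Let $\tilde m,\tilde p,\tilde h$ be the symbols evaluated at $(\xi,\eta/(N\ell))$. Then $\tilde w=\mathcal K|\tilde u|^2$, where
$$\mathcal K\rho=-i\int_0^te^{-i(t-t')\theta N\tilde h}\,\tilde p\,\rho(t')\,dt',$$
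and
$$(i\partial_t+\varepsilon\partial_x\partial_y)\tilde u=\big(\operatorname{Re}(\tilde m\mathcal K|\tilde u|^2)+\kappa(\theta N)^{-1}|\tilde u|^2\big)\tilde u.$$
We use the norms
$$|||f|||_\mu=\int\sup_{0\le t\le R}e^{-\mu t+(R-t)|\zeta|}\,|\mathcal Ff(t,\zeta)|\,d\zeta .$$
They satisfy $|||fg|||_\mu\le|||f|||_0|||g|||_\mu$ and $|||f|||_0\le e^{\mu R}|||f|||_\mu$. A Duhamel integral gains the factor $(\mu+|\zeta|)^{-1}$. So $\mathcal K$ is bounded uniformly in $\mu$, and the Schrödinger Duhamel operator has norm at most $1/\mu$.

Let $\rho_0=|\tilde u_0|^2$ and $u^0=\tilde u_0\exp(it^2\partial_x\rho_0/2)$. Then $|||u^0|||_0+|||\partial_x\partial_yu^0|||_0\lesssim_R1$. By (1.3), computing the time integral explicitly for $\xi\le0$,
$$\mathcal K\rho_0=-itD_xP_+\rho_0+O_R(\varepsilon'),\qquad \operatorname{Re}(\tilde m\mathcal K\rho_0)=-t\,\partial_x\rho_0+O_R(\varepsilon').$$
Thus $u^0$ solves the equation up to $O_R(\varepsilon')$. In the integral equation for $\tilde u-u^0$, the linear part has norm $O_R(1/\mu)$. Taking $\mu$ large and then $\varepsilon'$ small, we get a contraction on a ball of radius $O_R(\varepsilon')$. By Young's inequality, the iterates are also bounded in the version of the norm with $L^2_\zeta$ in place of $L^1_\zeta$. Running the argument on $[0,R+1]$ gives an $H^\infty$ solution on $[0,R]$. $\square$

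**Proof of Theorem 1.2.** Put $k=l+\frac12$. Given $R>0$ and a small $\varepsilon>0$, let $T=\varepsilon^2/R^2$, and assume $T\le\frac14$. For large $N$ define
$$\Omega_1=[-1,1]^2,\qquad \Omega_2=\{|\xi-N|\le1,\ |\eta|\le(8NT)^{-1}\},\qquad \Omega_3=\{|\xi-N|\le2,\ |\eta|\le2\}.$$
If $\zeta_1\in\Omega_1$ and $\zeta_2\in\Omega_2$, then $\zeta_2-\zeta_1\in\Omega_3$. By (1.3),
$$T\,|\xi_2\eta_2-\xi_1\eta_1-h(\zeta_2-\zeta_1)|\le1.\tag{4.2}$$
Let $\mathcal Ff_1=\mathbf 1_{\Omega_1}$, $\mathcal Ff_2=(NT)^{1/2}\mathbf 1_{\Omega_2}$ and $\mathcal Ff_3=N^{1/2}\mathbf 1_{\Omega_3}$. Then $f_1$, $f_2$ and $|D|^{-1/2}f_3$ are bounded in $E_2$.

By (3.1), data of size $O(R)$ give solutions on $[0,T]$. These equal $U_{\rm lin}+\mathcal B_2(U_{\rm lin},U_{\rm lin})$ plus a remainder that is Lipschitz in the datum, with constant $O(\varepsilon^2)$. For $0<\beta\le R$ we compare the solutions $U_\pm$ with the following data.

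| Datum | Lower bound at time $T$ |
|---|---|
| (a) $(Rf_1,\pm\beta f_3)$ | $\Vert\mathcal F(u_+-u_-)\Vert_{L^2(\Omega_2)}\gtrsim\varepsilon\beta$ |
| (b) $(Rf_1\pm\beta f_2,0)$ | $\Vert\mathcal F(w_+-w_-)\Vert_{L^2(\Omega_3)}\gtrsim\varepsilon\beta N^{1/2}$ |
| (c) $(Rf_2,\pm\beta f_3)$ | $\Vert\mathcal F(u_+-u_-)\Vert_{L^2(\Omega_1)}\gtrsim\varepsilon\beta$ |

To prove these bounds, note first that the linear terms do not contribute. On $\Omega_3$ we have $m\sim1$ and $p\sim N$, and by (4.2) the phase factor in $\mathcal B_2$ has real part at least $\frac12$. So the quadratic term has size at least a constant times $R\beta T^{1/2}=\varepsilon\beta$, with an extra factor $N^{1/2}$ in (b). The remainder is smaller by a factor $O(\varepsilon)$.

*Case $s>\max(0,k)$.* Use (a) with $\varepsilon\ll R\ll1$ and $\beta=N^{-s'}$, where $\max(0,k)<s'<s$. The data have norm $O(R)+o(1)$ as $N\to\infty$. One of the two solutions has norm $\gtrsim\varepsilon N^{s-s'}$.

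*Case $k>\max(0,s)$.* Use (b) in the same way.

*Case $s<0$, $k<0$.* Use (c) with $\varepsilon$ fixed and $\beta=R$ large. The data tend to $0$, while one solution has norm $\gtrsim\varepsilon R$ at time $\varepsilon^2/R^2$.

*Case $s=0>k$.* Use (a) with $\varepsilon\ll\beta=R\ll1$. Both data tend to $(Rf_1,0)$, and (ii) follows.

*Remaining cases.* These satisfy $k\ge s$ and $s\le\frac12$. For small $\delta$, apply Lemma 4.1 with $R=\delta^{-2}$, $\theta=\delta^3$ and
$$\mathcal F\tilde u_0=\big(g(\xi)+\beta\mathbf 1_{[1,2]}(\xi)\big)\mathbf 1_{[0,1]}(\eta),$$
where $g\ge0$ is supported in $[0,\frac12]$. The function $\mathcal F|\tilde u_0|^2$ is nonnegative, and its integral over $\xi\ge\frac14$ is $\gtrsim\beta^2+\beta\int g$. Testing $\tilde w$ against a fixed Schwartz function with frequencies in $\xi\sim1$, and using (4.1), we get
$$\|w(\delta)\|_{H^l}\gtrsim(\theta\varepsilon)^{-1/2}N^l\Big(R\beta^2+R\beta\int g-C_R\varepsilon'\Big).$$

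If $s<\frac12$, take $g=0$ and $\beta=1$, and define $\varepsilon$ by $(\theta\varepsilon)^{-1/2}N^{s-1/2}=\delta$. Then $\varepsilon'\to0$ as $N\to\infty$.

If $s=\frac12$, take $\beta=\delta(\theta\varepsilon)^{1/2}$ and fix $\varepsilon$ so small that $C_R\varepsilon\ll R\beta$. Take $g=(\xi\log N)^{-1}\mathbf 1_{[1/N,1/2]}$. Then $\int g\to1$, while $g$ contributes only $O((\theta\varepsilon\log N)^{-1/2})$ to $\|u(0)\|_{H^{1/2}}$.

In both cases, for large $N$, the datum has norm $O(\delta)$ and $\|w(\delta)\|_{H^l}\gtrsim R\delta=1/\delta$. $\square$

## 5. Finite Time Blow-up

### 5.1. The amplification operator

For $\varphi\in L^2(\mathbb R)$ define
$$\mathcal A_\varphi b(y)=-\bar\varphi(y)\int_{-\infty}^y\varphi b+\varphi(y)\int_y^\infty\bar\varphi b .$$
This operator has Hilbert–Schmidt norm $\|\varphi\|_2^2$, and it is a continuous real-quadratic function of $\varphi$. An $L^2$-normalized dilation of $\varphi$ changes it by a unitary equivalence. Moreover,
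$$2\operatorname{Re}\langle\mathcal A_\varphi b,b\rangle=\Big|\int\bar\varphi b\Big|^2-\Big|\int\varphi b\Big|^2.\tag{5.1}$$

Fix a large absolute constant $\tau_0$. We call $(\tau,c_-,c_+)\in\mathbb R\times\mathbb C^2$ *admissible* if
$$0.9\tau_0\le|\tau|\le1.1\tau_0,\qquad |c_-|=1,\qquad |c_+|^2\le e^{-\tau_0}.$$
The associated admissible profile is
$$\Psi(\varsigma,y)=c_-e^{(1-i\tau)(\varsigma+y)/2}\,\mathbf 1_{y<0}+c_+e^{(1+i\tau)(\varsigma-y)/2}\,\mathbf 1_{y>0}.$$
Passing from $\varsigma=0$ to a general $\varsigma$ multiplies the profile by $e^{\varsigma/2}$ and rotates $c_\pm$. The next lemma will show that this family reproduces itself.

**Lemma 5.1.** *Let $\Psi=\Psi(0,\cdot)$ be admissible.*

(i) *There is $\gamma\in[\frac12\tau_0^{-3},\tau_0^{-3}]$, depending only on $\tau$, such that $\mathcal A_\Psi$ has no spectrum in the strip $|\operatorname{Re}\mu-\gamma|<\tau_0^{-7}$.*

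(ii) *$\mathcal A_\Psi$ has an eigenvalue $\mu$ with $\operatorname{Re}\mu>1.1\tau_0^{-3}$ and $0.9\tau_0<|\operatorname{Im}\mu|/\operatorname{Re}\mu<1.1\tau_0$. Its eigenfunctions $e$ satisfy $|\int\Psi e|^2<e^{-\tau_0}|\int\bar\Psi e|^2$.*

**Proof.** After conjugating $\Psi$ and multiplying it by a phase, we may assume $\tau>0$, $c_-=1$ and $c_+^2=re^{i\theta}$. Put $z=1/\mu$ and $P(y)=\int_{-\infty}^y|\Psi|^2$, and let
$$\alpha=e^{zP}\int_{-\infty}^y\Psi e,\qquad \beta=e^{zP}\int_y^\infty\bar\Psi e.$$
The eigenvalue equation is equivalent to
$$\alpha'=z\Psi^2\beta,\qquad \beta'=z\bar\Psi^2\alpha,\qquad \alpha(-\infty)=\beta(+\infty)=0.$$

Let $F(z)={}_0F_1(;\frac{1-i\tau}2;\frac{z^2}4)$, so that $zF''-i\tau F'=zF$, $F(0)=1$ and $|F(z)|\le\cosh|z|$. Up to constant factors,
$$(\alpha,\beta)=\big(e^{-i\tau y}F'(ze^y),\,F(ze^y)\big)\ \text{ for }y<0,$$
$$(\alpha,\beta)=\big(F(rze^{-y}),\,-e^{i\tau y-i\theta}F'(rze^{-y})\big)\ \text{ for }y>0.$$
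Thus $1/z$ is an eigenvalue exactly when
$$\Delta(z):=F(z)F(rz)+e^{-i\theta}F'(z)F'(rz)=0,$$
and in that case
$$\int\Psi e\Big/\int\bar\Psi e=e^{-z(1+r)}F'(z)/F(rz).\tag{5.2}$$
For imaginary $z$ the quantity $|\alpha|^2+|\beta|^2$ is constant, so $|F|\le1$ on $i\mathbb R$.

Let $\mathcal Z$ be the zero set of $F$. By Jensen's formula it has $O(\rho)$ points in $|z|\le\rho$. Hadamard's factorization of the even function $F$ gives
$$|F'/F|\lesssim1+\tau_0^4/\operatorname{dist}(z,\mathcal Z)\qquad(|z|\le\tau_0^4).$$
In the same disc, $F(rz)=1+O(\tau_0^4e^{-\tau_0})$ and $F'(rz)=O(\tau_0^4e^{-\tau_0})$. Hence
$$|\Delta(z)-F(z)F(rz)|<|F(z)F(rz)|\quad\text{if }|z|\le\tau_0^4,\ \operatorname{dist}(z,\mathcal Z)\ge e^{-\tau_0/2}.\tag{5.3}$$
An eigenvalue with $\operatorname{Re}\mu\ge\tau_0^{-3}/4$ has $|z|\le4\tau_0^3$. By (5.3), it lies within $O(e^{-\tau_0/2})$ of one of $O(\tau_0^3)$ points that depend only on $\tau$. The excluded values of $\gamma$ have measure $O(\tau_0^{-4})$, which proves (i).

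For (ii), write $F=Cz^{i\tau/2}W$, where $W=\sqrt{2\pi z}\,I_\varkappa(z)$, $I_\varkappa$ is the modified Bessel function and $\varkappa=-(1+i\tau)/2$. Then $W''=(1+(\varkappa^2-\frac14)z^{-2})W$. The classical expansion [18, (10.40.5)] gives $W\sim e^z+ie^{i\pi\varkappa}e^{-z}$ at infinity in the upper half-plane. Therefore
$$W=e^z(1+\epsilon_+)+e^{\pi\tau/2}e^{-z}(1+\epsilon_-),\qquad |\epsilon_\pm|\le\exp\Big(\frac{|\varkappa^2-\frac14|}{\operatorname{Im}z}\Big)-1.$$
The bound on $\epsilon_\pm$ comes from the Volterra equations along vertical rays, whose kernels $\frac12(e^{\pm2(z'-z)}-1)$ have modulus at most $1$.

Choose $z_1\in\frac{\pi\tau}4+i\pi(\mathbb Z+\frac12)$ with $\operatorname{Im}z_1=\frac{\pi\tau\tau_0}4+O(1)$. For $|\operatorname{Im}(z-z_1)|\le4$ the exponent above is $(1+o(1))\tau/(\pi\tau_0)\le0.36$, so $|\epsilon_\pm|<\frac12$. The function $W$ vanishes where
$$z-z_1=\tfrac12\log\frac{1+\epsilon_-}{1+\epsilon_+},$$
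and the right side has modulus at most $\log2$. By Rouché's theorem, $F$ has a zero within distance $1$ of $z_1$. By (5.3) and Rouché's theorem again, $\Delta$ has a zero $z$ with $|z-z_1|\le2$. For $\mu=1/z$ we get
$$\frac{|\operatorname{Im}\mu|}{\operatorname{Re}\mu}=(1+o(1))\tau_0,\qquad \operatorname{Re}\mu=\frac{4+o(1)}{\pi\tau\tau_0^2}>1.1\tau_0^{-3}.$$

At $i\operatorname{Im}z_1$ we have $|F|\le1$ and $|W|\gtrsim e^{\pi\tau/2}$, so $|Cz^{i\tau/2}|\lesssim e^{-\pi\tau/2}$ there. The same bound holds on $|z-z_1|\le4$, because $\arg z$ changes by $O(1/\tau_0)$. Thus $|F|\lesssim1$ on this disc, and $|F'(z)|\lesssim1$. The squared modulus of (5.2) is then $O(e^{-\pi\tau/2})$, which is less than $e^{-\tau_0}$. $\square$

### 5.2. The inductive step

Put $c_0=\tau_0^{-3}/100$. We shall fix large constants $C_0,C_1,J,\lambda,M_0$ and small constants $\delta_0,\nu$, in this order. The constant $C_*$ below depends only on the exponent in Proposition 3.1.

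Let $U\in Z$ be a solution on $[0,T]$, with $T\ge1$ and radius $\sigma(t)=\sigma_0-t$. Let $\varphi(t,y)=u(t,0,y)$. We call $U$ a *pump of order $G$* if there are $a,\Gamma>0$ with $a^2=G\Gamma$ and $\Gamma T\ge1$ such that the following hold.

**(P1)** $a^{\pm1},\Gamma^{\pm1},\sigma_0\le e^{\sqrt G}$, and
$$\sigma(T)\ge\lambda T+\frac1G,\qquad \mathbf B(U)\le B:=e^{C_*M_0G},\qquad \sup_{t,y}|\varphi(t)|_{\sigma(t)}\le\frac{1-1/G}{\sigma_0}.$$

**(P2)** $\|u(t)\|_{E_{\sigma(t)}}\le C_0a$, and $\|U(t)\|_{(t)}\le A(t)$ for a nondecreasing $A$ with
$$\int_0^tA^2\le C_1G\big(e^{-c_0\Gamma(T-t)}+\lambda^{-1/2}\big).$$

**(P3)** For some admissible $\Psi$, some $\ell>0$, and some function $\varsigma$ with $\varsigma(T)=0$ and $0\le\varsigma'\le\Gamma$,
$$\|\varphi(t)-a\ell^{-1/2}\Psi(\varsigma(t),\cdot/\ell)\|_2\le\delta_0a,\qquad \|\varphi(t)-\varphi(t')\|_2\le a\big(G^{1/2}\Gamma|t-t'|\big)^\nu.$$

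**Proposition 5.2.** *The constants can be fixed so that the following holds for all large $G$, with $s_0=\frac12+c_0/(\lambda M_0)$. For each pump $U$ of order $G$ there is a pump $U'$ of order $G'=\lambda G$ on the same interval, with $a'\ge2a$ and*
$$\|U'(0)-U(0)\|_{\mathcal H^{s_0,s_0-1/2}}\le e^{-c_0G}.$$

The proof occupies §§5.3–5.5. We use these conventions.

- $Q$ denotes quantities bounded by $e^{O(\sqrt G)}$, and $o(1)$ refers to $G\to\infty$.
- $X\lessapprox Y$ means $X\le B^CY$ with an absolute exponent $C$.
- In §§5.4–5.5 we lower $\sigma_0$ a bounded number of times, by $1/(2G)$ in total. By Cauchy's estimates, a fixed number of $y$-derivatives then costs only a power of $G$.

### 5.3. A growing solution of the reduced equation

**Lemma 5.3.** *There are $\Gamma'\in[c_0a^2,2a^2]$, an admissible triple $(\tau',c'_-,c'_+)$, and a solution of $\partial_tb=\mathcal A_{\varphi(t)}b$ on $[0,T]$ with the following properties. Put $a'=(G'\Gamma')^{1/2}$ and $\beta(t)=a'e^{-c_0\Gamma'(T-t)}$. Then*
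$$\|b(t)\|_2\le2\beta(t)+e^{-9c_0G},\qquad \|b(t)\|_{\sigma(t)}\le C'\beta(t)+e^{-8c_0G},\qquad \|b(0)\|_{\sigma_0}\le e^{-9c_0G},$$
*where $C'=C'(\tau_0,C_0)$, and $\|y^jb(t)\|_{\sigma(t)}\lessapprox1$ for $j\le6$. With $b_+=b$ and $b_-=\bar b$, the functions $f_\pm=\int\varphi b_\pm\,dy$ satisfy*
$$\big\|f_\pm-a'\sqrt{\Gamma'}\,c'_\pm e^{(1\pm i\tau')\Gamma'(t-T)/2}\big\|_{L^2(0,T)}=o(a').\tag{5.4}$$

**Proof.** *Step 1: an exponential dichotomy.* Let $t_0=\max(0,T-J/\Gamma)$. By (P2), we can fix $J$ and $\lambda$ so large that $\int_0^{t_0}A^2\le c_0G$. Define $\tilde\varphi$ and $\tilde\varsigma$ on $(-\infty,T]$ by freezing $\varphi$ and $\varsigma$ for $t\le t_0$. With $\gamma$ from Lemma 5.1, put
$$\mathcal M(t)=\mathcal A_{\tilde\varphi(t)}-\gamma a^2e^{\tilde\varsigma(t)},\qquad \omega(t)=\exp\Big(-\gamma a^2\int_t^Te^{\tilde\varsigma}\Big).$$

The operators $e^\varsigma(\mathcal A_\Psi-\gamma)$, with $-J\le\varsigma\le0$ and $(\Psi,\gamma)$ having the gap of Lemma 5.1(i), lie in a compact set of operators with no spectrum on $i\mathbb R$. Up to a dilation, $a^{-2}\mathcal M(t)$ is within $O(\delta_0)$ of this set. Hence, for small $\delta_0$, each frozen operator $\partial_t-\mathcal M(t')$ has a Green function with $\|\mathcal G_{t'}(t)\|\le Ce^{-ca^2|t|}$.

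We use the standard parametrix for slowly varying coefficients (cf. [8]):
$$\mathcal GF(t)=\int_{-\infty}^T\mathcal G_{t'}(t-t')F(t')\,dt'.$$
It satisfies
$$(\partial_t-\mathcal M(t))\mathcal GF=F+\int_{-\infty}^T(\mathcal M(t')-\mathcal M(t))\,\mathcal G_{t'}(t-t')F(t')\,dt'.$$
By (P3), the last operator has norm $O(G^{-\nu/2})$ on $L^\infty_tL^2_y$. So $\partial_t-\mathcal A_{\tilde\varphi}$ has a right inverse of norm $O(a^{-2})$ on $\omega L^\infty_tL^2_y$.

*Step 2: a solution in $L^2$.* By compactness, for small $\delta_0$ the strict inequalities of Lemma 5.1(ii) persist for an eigenpair of $a^{-2}\mathcal A_{\varphi(T)}$. Write the corresponding eigenvalue of $\mathcal A_{\varphi(T)}$ as $\mu=\Gamma'(1+i\tau')/2$. Normalize its eigenfunction $e$ so that
$$\int\varphi(T)\bar e=\sqrt{\Gamma'}c'_-,\qquad \int\varphi(T)e=\sqrt{\Gamma'}c'_+,\qquad |c'_-|=1.$$
The new triple is admissible. By (5.1), $\|e\|_2\le1$ and $\Gamma'\le2a^2$.

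Let $b^0=a'e^{\mu(t-T)}e$. Since $\operatorname{Re}\mu>1.1\gamma a^2$, (P3) gives $\|(\partial_t-\mathcal A_{\tilde\varphi})b^0\|_2=o(a^2a'\omega)$. Step 1 then gives a solution of $\partial_tb^1=\mathcal A_{\tilde\varphi}b^1$ with $\|b^1-b^0\|_2=o(a'\omega)$. Note that
$$\omega(t)\le\exp\big(-18c_0a^2\min(T-t,1/\Gamma)\big).$$
Let $b^2$ solve the true equation on $[0,T]$ and agree with $b^1$ on $[t_0,T]$. Gronwall's inequality gives $\|b^2\|_2\le e^{-16c_0G}$ on $[0,t_0]$.

*Step 3: analyticity.* The two integrals in $\mathcal A_\varphi$ are convolutions with Heaviside functions. Split each Heaviside function into its Gaussian mollification at scale $\sigma_0$ and a remainder. This gives $\mathcal A_\varphi=\mathcal A'+\mathcal A''$.

Put $\|b\|_{\sigma,j}=\sum_{i\le j}\|(y/\sigma_0)^ib\|_\sigma$, for $\sigma\le\sigma(t)$ and $j\le6$. The mollified kernel and its derivative are bounded in the strip $|\operatorname{Im}y|\le\sigma_0$. Hence
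$$\|\mathcal A'b\|_{\sigma,j}\lesssim\|\varphi\|_{\sigma,j}\|\varphi\|_2\|b\|_2 .$$
The remainder kernel has weighted $L^1$ norm $O(\sigma_0)$. By (P1), $\mathcal A''$ has norm $\lesssim\sigma_0\sup|\varphi|_\sigma^2\le1/T$, both on $L^2$ and for the norms $\|\cdot\|_{\sigma,j}$. Its propagator is therefore bounded by $e^{C|t-t'|/T}$.

We apply Duhamel's formula with this propagator and the source $\mathcal A'b$. First we integrate $b^1$ from $-\infty$ to $t_0$. This is allowed because $b^1$ decays at a rate $\gtrsim e^{-J}\gamma a^2\gg1/T$. Then we integrate $b^2$ from $t_0$ back to $0$. We obtain
$$\|b^2(0)\|_{\sigma(T)}\le e^{-15c_0G},\qquad \|b^2(0)\|_{\sigma(T),6}\lessapprox1.$$

Define $b(0)$ by applying to $b^2(0)$ a smooth frequency cutoff that equals $1$ on $|\eta|\le c_0G/T$ and vanishes for $|\eta|\ge2c_0G/T$. Raising the radius from $\sigma(T)$ to $\sigma_0$ then costs a factor $O(e^{2c_0G})$. Since $\sigma(T)\ge\lambda T$, the resulting solution satisfies
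$$\|b(t)-b^2(t)\|_2\le e^{2C_1G}e^{-c_0\lambda G}e^{-15c_0G}\le e^{-15c_0G},$$
provided $c_0\lambda\ge2C_1$. The $L^2$ bound and (5.4) follow. Duhamel's formula, now run forward from $0$, gives
$$\|b(t)\|_{\sigma(t)}\lesssim\|b(0)\|_{\sigma_0}+C_0a^2\int_0^t\|b\|_2,$$
together with its weighted analogue. This proves the remaining bounds. $\square$

### 5.4. The approximate solution

Put
$$N=e^{M_0G'},\qquad K=e^{c_0G},\qquad \Lambda=N/K.$$
We take $\lambda$ so large that every factor hidden in $\lessapprox$ is at most $N^{1/100}$. Fix a real even function $\chi$ with $\hat\chi\in C_c^\infty(-1,1)$ and $\chi(0)=1$, and put $\chi_\Lambda(x)=\chi(\Lambda x)$.

Write $u-\varphi=xu_1$, where $u_1=\int_0^1(\partial_xu)(t,\theta x,y)\,d\theta$. By (P1) and the equation, $n$, $\partial_tu$, $u_1$ and $\partial_xu_1$ are $\lessapprox1$ in $\mathcal L^\infty$.

*The linear waves.* The new long wave has the potential
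$$n_0=N^{1/2}\chi_\Lambda\sum_\pm e^{\pm iNx}b_\pm .$$
Put $q_\pm=\varphi b_\pm$. Extend it to $t<0$ by $q_\pm(t)=\max(1+t,0)\,q_\pm(0)$, and extend $f_\pm=\int q_\pm$ accordingly. For $\pm\xi\in[N/2,2N]$ define
$$\alpha_\xi(t,y)=\int_0^\infty q_\pm(t-r/|\xi|,\,y\mp r)\,dr,\qquad \alpha_\pm(t,y)=\int_0^\infty q_\pm(t,\,y\mp r)\,dr,$$
$$\hat v^0_\pm=-iN^{1/2}|\xi|^{-1}\hat\chi_\Lambda(\xi\mp N)\,\alpha_\xi .$$
Then $(i\partial_t+\partial_x\partial_y)(v_+^0+v_-^0)=n_0\varphi$ on $[0,T]$.

We record bounds for the sign $+$; those for the sign $-$ follow by reflection. We have
$$|q_+|_\sigma\lessapprox\langle y\rangle^{-12},\qquad |\partial_tq_+|_\sigma\lessapprox\langle y\rangle^{-6},\qquad \int|q_+|_\sigma\,dy\le Q.$$
In the integral for $\alpha_\xi$, the time argument differs from $t-\max(y,0)/\xi$ by at most $|y-r|/\xi$. Therefore
$$|\alpha_\xi|_\sigma\le Q,\qquad |\partial_t\alpha_\xi|_\sigma\lessapprox1,\qquad |\alpha_\xi-\alpha_+|_\sigma\lessapprox\frac{\langle y\rangle}N,\qquad \big\|\alpha_\xi-f_+(t-y/\xi)\mathbf 1_{y>0}\big\|_2\lessapprox1.\tag{5.5}$$
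For $y\notin[0,8NT]$ we also have $|\alpha_\xi|_\sigma\lessapprox\langle y\rangle^{-11}$ and $|\partial_t\alpha_\xi|_\sigma\lessapprox\langle y\rangle^{-5}$.

Since $\partial_y\alpha_\xi=q_+-\xi^{-1}\partial_t\alpha_\xi$, we get $\|\partial_y\alpha_\xi\|_\sigma\lessapprox1$. Using $\|\alpha\|_\sigma\lesssim\|\alpha\|_2+\sigma\|\partial_y\alpha\|_\sigma$ and $|f_\pm|\le2a\|b\|_2$, we conclude that
$$N^{-1/2}\|\alpha_\xi(t)\|_{\sigma(t)}\lesssim\|f_\pm\|_{L^2(-\infty,t)}+N^{-1/3}\le C(\tau_0)\beta(t)+K^{-1}.\tag{5.6}$$
At $t=0$ the left side is at most $e^{-8c_0G}$.

*Self-interaction.* The action of $v_\pm^0$ on itself is small only like a power of $1/K$. This is not enough for Proposition 3.1, so we correct it to high order.

Let $R$ be a sufficiently large absolute power of $B$, and let $y^\pm=\max(\pm y,0)$. Define the weights
$$\varpi_+(y)=\langle y^-/R\rangle^{-2}\langle y^+/(NT)\rangle^{-2},\qquad \varpi_-(y)=\varpi_+(-y),$$
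and the norms
$$[v]_\pm=\Big\|\sup_{t,y}\ \varpi_\pm^{-1}\big(|\hat v|_{\sigma(t)}+R^{-1}|\partial_t\hat v|_{\sigma(t)}\big)\Big\|_{\mathfrak L}.$$
These are algebra norms, and $[v^0_\pm]_\pm\le QN^{-1/2}$. For $\pm\xi\in[N/2,2N]$ and $0\le t\le T$ we have $\varpi_\pm(y-\xi t)\lesssim\varpi_\pm(y)$. Hence $[\mathcal DF]_\pm\lesssim T[F]_\pm$ whenever $F$ has such frequencies and $F(0)=0$.

Put $\mathbf n[v]=-\int_0^t\partial_x|v|^2dt'$ and iterate
$$v_\pm^{j+1}=v^0_\pm+\mathcal D\big(\mathbf n[v_\pm^j]\,v_\pm^j\big).$$
The frequencies of $v^j_\pm$ lie within $3^j\Lambda$ of $\pm N$. So each step reduces the difference of successive iterates by a factor $O_j(T^2\Lambda Q^2/N)\le K^{-2/3}$. The ratio $\log N/\log K$ does not depend on $G$. After a number of steps independent of $G$, we obtain $v_\pm$ and $n_\pm=\mathbf n[v_\pm]$ such that $v=v_++v_-$ satisfies
$$(i\partial_t+\partial_x\partial_y)v=n_0\varphi+n_+v_++n_-v_-+e_0,\qquad \|e_0\|_{\mathcal L^\infty}\le N^{-1},\tag{5.7}$$
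$$[v_\pm]_\pm\le QN^{-1/2},\qquad [n_\pm]_\pm\le1,\qquad \|v_\pm-v_\pm^0\|_{\mathcal L^\infty}+\||D_x|^{-1/2}n_\pm\|_{\mathcal L^\infty}\le K^{-1/3}.\tag{5.8}$$
Here we used $\|\varpi_\pm\|_2\lesssim(NT)^{1/2}$.

Near the origin the correction is much smaller, because $\int_0^t\varpi_\pm(y-\xi t')\,dt'\lesssim(R+|y|)/N$. Define
$$v^{\rm in}=-iN^{1/2}\sum_\pm\alpha_\pm\,|D_x|^{-1}(\chi_\Lambda e^{\pm iNx}).$$
Together with (5.5), the last observation gives
$$\Big\|\sup_{t,y}\ \langle y\rangle^{-1}|\hat v-\hat v^{\rm in}|_{\sigma(t)}\Big\|_{\mathfrak L}\lessapprox N^{-3/2}.\tag{5.9}$$
The positive frequency part of $-\partial_x\,2\operatorname{Re}(\bar\varphi v^{\rm in})$ is
$$N^{1/2}\chi_\Lambda e^{iNx}(-\bar\varphi\alpha_++\varphi\bar\alpha_-)=N^{1/2}\chi_\Lambda e^{iNx}\mathcal A_\varphi b.$$
The equation for $b$ therefore says exactly that
$$-\partial_x\,2\operatorname{Re}(\bar\varphi v^{\rm in})=\partial_tn_0.\tag{5.10}$$

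*The wave equation.* Let $\rho=|u+v|^2-|u|^2$. Let $z$ be the exact solution of
$$i\partial_tz=h(D)z+p(D)\rho,\qquad z(0)=P_+n_0(0).$$
We compare it with $n^\flat=n_0(0)-\int_0^t\partial_x\rho\,dt'$. By (5.8), $\rho$ and $\partial_t\rho$ are $\lessapprox N^{-1/2}$ in $\mathcal L^\infty$.

For $\xi>0$, (1.3) gives $|e^{-ith}p-\xi|+|m-2|\xi\lesssim|\eta|+T\eta^2$. On the support of $\mathcal Fz(0)$ it gives $|e^{-ith}-1|+|m-2|\lesssim T\langle\eta\rangle^2/N$. For $\xi\le0$ we integrate by parts in time when $|\zeta|\ge1$, using $|p/h|\lesssim1$, and we use $|p|\lesssim|\zeta|$ when $|\zeta|\le1$. Thus
$$\||D|^{-1/2}(z-P_+n^\flat)\|_{\mathcal L^\infty}+\|e_2\|_{\mathcal L^\infty}\lessapprox N^{-1/2},\qquad e_2:=\operatorname{Re}(m(D)z)+\kappa\rho-n^\flat.\tag{5.11}$$

By (5.10), $n^\flat=n_0+n_++n_-+e_1$, where $e_1=-\int_0^t\partial_x\rho_1\,dt'$ and
$$\rho_1=2\operatorname{Re}\big(\bar u(v-v^{\rm in})+\bar u_1\,xv^{\rm in}+v_+\bar v_-\big).$$
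For the first term we use (5.9). In the second, multiplication by $x$ gains a factor $\Lambda^{-1}$. For the third we use $\|\varpi_+\varpi_-\|_2\lessapprox1$. This gives $\|\rho_1\|_{\mathcal L^\infty}\lessapprox N^{-1}$ and $\|\partial_x\rho_1\|_{\mathcal L^\infty}\lessapprox1$. Consequently
$$\|e_1\|_{\mathcal L^\infty}\lessapprox1,\qquad \||D_x|^{-1/2}e_1\|_{\mathcal L^\infty}\lessapprox N^{-1/2}.\tag{5.12}$$

*The error.* The pair $V=(u+v,w+z)$ solves the second equation of (1.2) exactly. By (5.7), its error in the first equation is
$$F=\big[e_0-nv-(xn_0)u_1-n_+v_--n_-v_+-e_2(u+v)-e_1v\big]-e_1u-\big[n_0v+(n_++n_-)u\big].$$
Each term in the first bracket is $\lessapprox N^{-1/2}$ in $\mathcal L^\infty$, by (5.7), (5.8), (5.11) and (5.12). By (2.4) and (5.12), $\|e_1u\|_{S'}\lessapprox N^{-1/2}$.

The last bracket, and its product with $y$, are $\lessapprox1$ in $\mathcal L^\infty$. By (2.3), its frequencies $|\xi|\ge N^{1/2}$ contribute $\lessapprox N^{-1/4}$ in $S'$. Its lower frequencies are $\lessapprox N^{-1/2}$ in $\mathcal L^\infty$. For $n_0v$ this follows from $\|\hat\chi_\Lambda\|_\infty\lesssim1/\Lambda$. For $n_\pm u$, write $n_\pm u=\partial_x(gu)-g\,\partial_xu$ with $g=-\int_0^t|v_\pm|^2$, and note that $[g]_\pm\lessapprox N^{-1}$. Altogether,
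$$\|F\|_{S'}\le N^{-1/5}.\tag{5.13}$$

### 5.5. Proof of Proposition 5.2

By Lemma 5.3, (5.6), (5.8), (5.11) and (5.12),
$$\|v(t)\|_{E_{\sigma(t)}}\le C(\tau_0)\beta(t)+O(K^{-1/3}),\qquad \|V(t)\|_{(t)}\le A(t)+C''\beta(t)+O(K^{-1/3}),$$
where $C''=C''(\tau_0,C_0)$. Put $A'=A+C''\beta+K^{-1/4}$. Then
$$\int_0^tA'^2\le6C_1G+\frac{3C''^2}{2c_0}G'e^{-c_0\Gamma'(T-t)}+1\le C_1G'\big(e^{-c_0\Gamma'(T-t)}+\lambda^{-1/2}\big),$$
provided $C_1\ge2C''^2/c_0$ and $\lambda\ge49$.

Fix $M_0$ large in terms of $C_1$. By (5.13) and Proposition 3.1, the solution $U'$ with datum $V(0)$ exists on $[0,T]$, and
$$\|U'(t)-V(t)\|_{(t)}\le N^{-1/10}.$$
We have $v(0)=v_+^0(0)+v_-^0(0)$, so the decay of $\alpha_\xi$ bounds $\mathbf B_0$ by an absolute power of $N$. Thus $\mathbf B(U')\le N^{C_*}$, and this fixes $C_*$.

Since $c_0G'\le a'^2/a^2\le2G'$, we have $a'\ge2a$, and (P2) holds once $C_0$ is large in terms of $\tau_0$. The supremum in (P1) increases by at most $N^{-1/11}$. The other conditions of (P1), and $\Gamma'T\ge1$, are immediate for large $G$.

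It remains to check (P3). By (5.5) and (5.8), the new trace is $\varphi'=\varphi+\Phi+O(K^{-1/4})$ in $L^2$, where
$$\Phi(t,y)=-i\sum_\pm\mathbf 1_{\pm y>0}\int\hat\chi_\Lambda(\xi\mp N)\,N^{1/2}|\xi|^{-1}f_\pm(t-|y/\xi|)\,d\xi .$$
Here $|\xi|=N(1+o(1))$ and $\|\varphi\|_2=o(a')$. So (5.4) gives the first inequality of (P3), with the triple $(\tau',-ic'_-,-ic'_+)$, the length $\ell=N/\Gamma'$, and $\varsigma(t)=\Gamma'(t-T)$.

The Hölder bound for $\varphi$ and the estimate $\|\partial_tb\|_2\le2a^2\|b\|_2$ give
$$\|f_\pm-f_\pm(\cdot-\delta)\|_{L^2(-\infty,T)}\lesssim a'(\Gamma'\delta)^\nu.$$
Hence the increments of $\varphi+\Phi$ over a time $\delta$ are $O(a'(\Gamma'\delta)^\nu)$.

The equation and the bound on $\mathbf B(U')$ give $\|\partial_t\varphi'\|_2\le N^C$. This proves the required Hölder bound for $\delta\le N^{-2C-2}$. For larger $\delta$, we have $K^{-1/4}\le a'(\Gamma'\delta)^\nu$ if $\nu$ is small in terms of $\lambda M_0$. The additional factor $G'^{\,\nu/2}$ in (P3) absorbs the constants. So $U'$ is a pump of order $G'$.

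Finally, $\|\hat\chi_\Lambda\|_2\lesssim\Lambda^{-1/2}$. By Lemma 5.3 and (5.6) at $t=0$,
$$\|(v(0),z(0))\|_{\mathcal H^{s_0,s_0-1/2}}\lesssim N^{s_0-1/2}K^{1/2}e^{-8c_0G}=e^{-13c_0G/2}.\qquad\square$$

### 5.6. Proof of Theorem 1.3

We first construct a small pump. Fix a small $a>0$. Take $G$ very large in terms of $a$, and put
$$T=G/a^2,\qquad \Gamma=1/T,\qquad \sigma_0=(\lambda+2)T,\qquad \ell=e^{M_0G}.$$
Choose an admissible $\Psi$. Choose $\psi_0$ with smooth, compactly supported Fourier transform such that $\|\psi_0-\Psi(0,\cdot)\|_2\le\delta_0/2$. Let
$$v=a\,\chi(x)\,\ell^{-1/2}\psi_0(y/\ell),$$
and let $z$ solve $i\partial_tz=h(D)z+p(D)|v|^2$ with $z(0)=0$.

All frequencies are bounded, and $\sigma_0\ll\ell$. So $\|v\|_{E_{\sigma_0}}\lesssim a$, while $z$ and the error of $(v,z)$ in the first equation are $O(T^2\ell^{-1/2})$. Proposition 3.1, with $A=Ca$, gives an exact solution $U_0$ within $\ell^{-1/10}$ of $(v,z)$. After enlarging $C_*$ if necessary, $\mathbf B(U_0)\le\ell^{C_*}$.

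After a slight lowering of the radius, $U_0$ is a pump of order $G$ with $\varsigma\equiv0$. Here we take $C_0$ and $C_1$ larger than an absolute constant, and the Hölder bound follows as in §5.5. Moreover, $\|U_0(0)\|_{\mathcal H^{s_0,s_0-1/2}}\lesssim a$.

Proposition 5.2 now gives pumps $U_j$ of order $\lambda^jG$ on the same interval $[0,T]$, with $a_j\ge2^ja$. Their data converge in $\mathcal H^{s_0,s_0-1/2}$ to a datum of norm
$$O\Big(a+\sum_je^{-c_0\lambda^jG}\Big),$$
which is less than $\epsilon$ if $a$ is small and $G$ is large.

Suppose that the solution with this datum existed in $C([0,T];\mathcal H^{s,s-1/2})$ for some $s\in(\frac12,s_0]$. By Theorem 1.1, the $U_j$ would converge to it in that space. The trace theorem would then bound $\|u_j(T,0,\cdot)\|_2$ uniformly in $j$. But (P3) gives $\|u_j(T,0,\cdot)\|_2\ge a_j/2\to\infty$. Hence the lifespan is at most $T$. $\square$
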